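\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{construction}{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Homogeneous structures without reconstruction]{Homogeneous structures without reconstruction\\[2mm]{\scriptsize Opposite Trees and the Failure of Automatic Homeomorphicity}}
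\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The polymorphism clone of an $\omega$-categorical structure, with the topology of pointwise convergence, determines the structure up to primitive positive bi-interpretability. For many homogeneous structures this topology can be recovered from the abstract clone. We show that in general it cannot, even for finitely bounded homogeneous structures in a finite relational signature. There are two such structures, both model-complete cores, whose polymorphism clones are isomorphic but not topologically isomorphic. The isomorphism is explicit and Borel. A variant gives the same conclusion for endomorphism monoids. We also construct two finite-signature reducts of a finitely bounded homogeneous structure whose automorphism groups, endomorphism monoids and polymorphism clones are isomorphic, although the two structures are not even first-order bi-interpretable. Thus all three forms of reconstruction fail within the scope of the Bodirsky--Pinsker conjecture.
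\end{abstract}
\maketitle

\section{Introduction}
A countable structure is homogeneous if each isomorphism between two of its finitely generated substructures is the restriction of an automorphism. A relational structure is finitely bounded if its signature is finite and its finite substructures are described by finitely many forbidden ones. The rational order, the Rado graph and the generic poset have both properties. The finite-signature first-order reducts of such structures are the templates in the dichotomy conjecture of Bodirsky and Pinsker for constraint satisfaction problems \cite{BPP21}.

Automorphism groups, endomorphism monoids and polymorphism clones carry the topology of pointwise convergence. Two countable $\omega$-categorical structures are first-order bi-interpretable if and only if their automorphism groups are topologically isomorphic \cite{AZ86}. They are primitive positive bi-interpretable if and only if their polymorphism clones are topologically isomorphic \cite{BP15}. The reconstruction problem asks when the topology may be omitted from these statements. Following Bodirsky, Pinsker and Pongr\'acz \cite{BPP17}, one says that $\Pol(\bA)$ has
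\begin{enumerate}
\item \emph{reconstruction} if every polymorphism clone of a countable structure that is isomorphic to it is also topologically isomorphic to it,
\item \emph{automatic homeomorphicity} if every isomorphism onto such a clone is a homeomorphism.
\end{enumerate}
The same terms are used for monoids and groups.

Pech and Pech \cite{PP15} developed methods that prove automatic homeomorphicity for whole families of homogeneous structures. The natural goal of this line of work would be a theorem covering all homogeneous structures in a finite relational signature, or at least the finitely bounded ones and their reducts. The known counterexamples to reconstruction \cite{EH90,BEKP18} lie outside these classes. We show that no such theorem exists, even for the weaker of the two properties:
\begin{itemize}
\item There are finitely bounded homogeneous structures whose endomorphism monoids and polymorphism clones do not have reconstruction. For clones, the structures can be taken to be model-complete cores (Theorem~\ref{thmA}).
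\item There are finite-signature reducts of a finitely bounded homogeneous structure for which reconstruction fails simultaneously for the automorphism group, the endomorphism monoid and the polymorphism clone (Theorem~\ref{thmB}).
\end{itemize}
In each case the failure is witnessed by a second structure of the same kind. We do not settle the reconstruction problem for automorphism groups of structures that are themselves homogeneous in a finite relational signature.

The proofs have four steps:
\begin{enumerate}
\item we turn sets and groups of colourings defined by local rules into structures with a finite signature,
\item we construct a homogeneous structure from two trees whose common levels are ordered in partly opposite ways,
\item over this structure we find a local rule whose solutions have an invariant in $\RR/\ZZ$, and compare the two double covers of the circle,
\item we find a linear local rule whose solutions have infinitely many independent invariants in $\FF$, and compare two central extensions.
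\end{enumerate}

Several ingredients have precedents. The use of a central extension that splits abstractly but not topologically is due to Evans and Hewitt \cite{EH90}. The profinite phenomenon behind it goes back to Witt (cf.\ \cite[Section 3.2]{BEKP18}). Our trees are homogeneous ultrametric spaces with a sort for the distances, of the kind studied in \cite{BKKM26}, and pairing two trees in opposite directions is the idea behind the graphs of Diestel and Leader \cite{DL01}. Counting the common coordinates of two vectors, as we do in Lemma~\ref{integrate}, is also the source of the Ramsey obstructions found by Brenner, Hubi\v{c}ka, Jahel and Ne\v{s}et\v{r}il \cite{BHJN26} in signatures with function symbols. Finally, in Section~\ref{secext} a second variable reduces infinitely many equations to one, in the spirit of Baumslag's finitely presented metabelian group \cite{Bau72}.

\section{Preliminaries}
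\subsection{Clones and their topology}
The clone $\Pol(\bA)$ consists of the homomorphisms $\bA^n\to\bA$ for $n\ge1$. Its $n$-ary part $\Pol^{(n)}(\bA)$ has the topology of pointwise convergence, and $\Pol(\bA)$ is the topological sum of these parts. A \emph{clone isomorphism} is a bijection that preserves arities, projections and composition. It restricts to isomorphisms of the endomorphism monoids and of their groups of units, the automorphism groups. An isomorphism is \emph{topological} if it is a homeomorphism.

For a set $C$ let $\mathrm{Or}_C:=\{(x,y,z,w)\in C^4\mid x=y\text{ or }z=w\}$. The following is well known.

\begin{lemma}\label{or}
Let $C_1,\dots,C_n,C$ be non-empty sets. A map $f\colon C_1\times\dots\times C_n\to C$ sends the product of the relations $\mathrm{Or}_{C_i}$ into $\mathrm{Or}_C$ if and only if $f(x)=h(x_i)$ for some $i$ and some $h\colon C_i\to C$.
\end{lemma}
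\begin{proof}
Suppose that $f$ depends on two coordinates $i\ne j$. Choose $x,y$ differing only at $i$ with $f(x)\neq f(y)$, and $z,w$ differing only at $j$ with $f(z)\ne f(w)$. Then $(x,y,z,w)$ lies in the product relation, but its image is not in $\mathrm{Or}_C$. The converse is clear.
\end{proof}

\subsection{Homogeneous structures}
All structures are countable. For Fra\"iss\'e's theorem and $\omega$-categoricity we refer to \cite{Hod93}. A \emph{reduct} of $\bA$ is a structure on the same set whose relations are first-order definable in $\bA$ without parameters. An $\omega$-categorical structure $\bA$ is a \emph{model-complete core} if $\Aut(\bA)$ is dense in $\End(\bA)$. We use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $\bA$ is $\omega$-categorical, then only finitely many maps $A\to A$ commute with $\Aut(\bA)$. Indeed, the graph of such a map is a union of orbits of pairs.
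\item\label{F2} If two homogeneous structures with finite relational signatures have the same automorphism group, and one is finitely bounded, then so is the other. Indeed, each is quantifier-free definable in the other, and being finitely bounded means that the age is the class of finite models of one universal sentence.
\end{enumerate}

It is convenient to work with several sorts and with function symbols. Sorts may be empty. A finite many-sorted signature, with all symbols of positive arity, is \emph{layered} if its sorts can be ordered so that the value sort of each function symbol precedes all its argument sorts. A \emph{layered class} is the class of finite models of finitely many universal sentences in a layered signature, provided that it has the amalgamation property. Amalgamation over the empty structure gives joint embedding, so a layered class has a Fra\"iss\'e limit.

\begin{lemma}\label{layered}
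Let $\bM$ be the Fra\"iss\'e limit of a layered class. On the disjoint union $M$ of its sorts there is a finitely bounded homogeneous relational structure whose endomorphisms are exactly the self-embeddings of $\bM$.
\end{lemma}
\begin{proof}
As the signature is layered, there is a bound $t$ on the number of occurrences of variables in a term, and there are only finitely many terms in any finite set of variables. Let $q\ge3$ be at least twice the arity of every symbol and at least the number of variables of every axiom. Put $r:=qt$, and take as relations the finitely many $\Aut(\bM)$-orbits of tuples of length at most $r$. Every atomic formula of $\bM$ has at most $r$ variables. Hence a partial map preserves the new relations if and only if it preserves quantifier-free types in $\bM$. This gives homogeneity and the claim about endomorphisms.

Let $\bB$ be a finite structure in the new signature all of whose substructures of size at most $r$ embed into the new structure. Regard the elements of $B$ as variables, with the sorts given by the unary relations. Every atomic formula of the old signature in these variables receives a truth value by embedding the variables that occur in it. The value does not depend on the embedding.

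We claim that equality defines a congruence on the finite structure of terms over $B$, and that the quotient satisfies the axioms. Each instance of these assertions involves at most $q$ terms, hence at most $r$ elements of $B$, and so it can be checked in $\bM$. Thus the quotient embeds into $\bM$. The resulting map $B\to M$ respects all the truth values, so it is an embedding of $\bB$.
\end{proof}

\subsection{Local sets}
Let $\bM$ be as in Lemma~\ref{layered}. We write $\fG$ for its automorphism group and $\fE$ for its monoid of self-embeddings. By homogeneity, $\fG$ is dense in $\fE$.

A \emph{tuple set} is a finite disjoint union of quantifier-free definable subsets of products of sorts of $\bM$. The empty product is allowed, so finite sets are tuple sets. The monoid $\fE$ acts on every tuple set $I$, and $\fG$ has finitely many orbits on it.

We may adjoin each part of $I$ to $\bM$ as a new sort, together with its coordinate functions. The result is homogeneous. Its age is again a layered class: the new axioms say that an element is determined by its coordinates, and that these satisfy the defining formula. Hence Lemma~\ref{layered} gives a finitely bounded homogeneous relational structure $\bM[I]$ on $M\sqcup I$ whose endomorphism monoid is $\fE$ in its natural action.

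\begin{definition}
Let $I$ be a tuple set and let $F$ be a finite set. A non-empty set $Y\subseteq F^I$ is \emph{local} if
\begin{enumerate}
\item $y\circ e\in Y$ for all $y\in Y$ and $e\in\fE$,
\item for some $m\ge1$, the set $Y$ contains every $y\in F^I$ that agrees on any $m$ points with some member of $Y$.
\end{enumerate}
We call $m$ a \emph{width} of $Y$. If $F$ is a group and $Y$ is a subgroup of $F^I$, then $Y$ is a \emph{local group}. A map $\eta$ between local sets is \emph{equivariant} if $\eta(y\circ e)=\eta(y)\circ e$ for all $y$ and all $e\in\fE$.
\end{definition}
Local sets are compact. Condition (2) holds whenever $Y$ is defined by conditions that each involve at most $m$ values of $y$.

\section{Obstructions to reconstruction}
Automatic homeomorphicity is known, among other cases, for the polymorphism clones of
\begin{itemize}
\item the pure set and the Rado graph \cite{BPP17},
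\item the rationals with the reflexive order \cite{BTV17},
\item the reflexive generic poset and two families of free homogeneous structures \cite{PP15}.
\end{itemize}
Marimon and Pinsker \cite{MP25} survey the subject. They also show that, for $\omega$-categorical structures, automatic homeomorphicity passes from the automorphism group to the monoid of elementary self-embeddings. Karl and Pinsker \cite{KP26} prove that homomorphisms to the clone of projections are continuous for all reducts of homogeneous Ramsey structures with a finite relational signature.

In the other direction, oligomorphic monoids can have discontinuous automorphisms \cite{BPP17,MP25}. Evans and Hewitt \cite{EH90} found an $\omega$-categorical structure whose automorphism group does not have reconstruction. Bodirsky, Evans, Kompatscher and Pinsker \cite{BEKP18} extended this to monoids and clones, and made the signature of one of the two structures finite. The examples of \cite{EH90,BEKP18} contain generic partitions of the $k$-tuples for arbitrarily large $k$. Their number of orbits of $n$-tuples is therefore not bounded by $2^{p(n)}$ for any polynomial $p$. In particular, they are not reducts of homogeneous structures with a finite relational signature.

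To stay within bounded arity we use local sets in two ways.
\begin{description}
\item[First strategy] Find two local sets that admit an equivariant bijection but differ topologically. Realize each of them as a set of endomorphisms with finite image.
\item[Second strategy] Find two local groups that admit an equivariant isomorphism but differ topologically. Realize each of them as the kernel of a finite cover.
\end{description}
In this section $\bM$ is the limit of an arbitrary layered class.

\subsection{The first strategy}
Let a group act by homeomorphisms on a space $X$, with finitely many fixed points. For fixed points $x,x'$ write $x\sim x'$ if no invariant clopen set contains exactly one of them. Let $\nu(X)$ be the number of $\sim$-classes. This applies to the action of $\fG$ on a local set, since a fixed point is constant on each orbit in $I$.

\begin{proposition}\label{first}
Let $I$ be a tuple set and let $F$ be a finite set with $|F|\ge2$. To each local set $Y\subseteq F^I$ one can assign a finitely bounded homogeneous structure $\bA(Y)$, and a finitely bounded homogeneous expansion $\bA^+(Y)$ by one unary relation, such that:
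\begin{enumerate}
\item $\bA^+(Y)$ is a model-complete core whose carrier and endomorphism monoid do not depend on $Y$.
\item Every equivariant bijection $\eta\colon Y\to Y'$ induces an isomorphism $\Pol(\bA(Y))\to\Pol(\bA(Y'))$, which is Borel if $\eta$ is. It restricts to an isomorphism $\Pol(\bA^+(Y))\to\Pol(\bA^+(Y'))$ that fixes all unary operations and determines $\eta$.
\item If $\nu(Y)\ne\nu(Y')$, then $\End(\bA(Y))$ and $\End(\bA(Y'))$ are not topologically isomorphic, and neither are $\Pol(\bA^+(Y))$ and $\Pol(\bA^+(Y'))$.
\end{enumerate}
\end{proposition}

The proof needs one observation about $\nu$.

\begin{lemma}\label{nu}
For topological sums, and for products with the diagonal action, we have $\nu(X\sqcup X')=\nu(X)+\nu(X')$ and $\nu(X\times X')=\nu(X)\nu(X')$.
\end{lemma}
\begin{proof}
The first formula is clear. Continuous maps that commute with the actions preserve $\sim$. Apply this to the two projections, and to the maps $x\mapsto(x,q)$ and $x'\mapsto(p,x')$ for fixed points $p,q$. It follows that $\sim$ on $X\times X'$ is the product of the two relations.
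\end{proof}

\begin{proof}[Proof of Proposition~\ref{first}]
Let $\bN:=\bM[I\sqcup F]$, with carrier $N$. Let $F'=\{c'\mid c\in F\}$ be another copy of $F$, and fix $c_0\in F$. For $y\in Y$ define $\hat y\colon N\to F'$ by
\[
\hat y(x):=c_0'\quad(x\in M),\qquad \hat y(i):=y(i)'\quad(i\in I),\qquad \hat y(c):=c'\quad(c\in F).
\]
Then $\hat y\circ e=\widehat{y\circ e}$ for $e\in\fE$. Let $r\ge2$ be a width of $Y$ that bounds the arities of $\bN$. The structure $\bA(Y)$ has the carrier $N\sqcup F'$ and the relations
\[
F',\qquad N^2\cup (F')^2,\qquad \mathrm{Or}_N\cup\mathrm{Or}_{F'},\qquad R_O:=O\cup\{\hat y(\bar x)\mid y\in Y,\ \bar x\in O\},
\]
where $O$ runs through the $\fG$-orbits on $N^r$. The structure $\bA^+(Y)$ has the additional unary relation $N$. We call $N$ and $F'$ the \emph{blocks}.

Every element of $\fG$, extended by the identity on $F'$, is an automorphism of both structures. Conversely, a partial isomorphism preserves the blocks. It fixes the points of $F'$ in its domain, because $R_O=\{(c,\dots,c),(c',\dots,c')\}$ for $O=\{(c,\dots,c)\}$. On $N$ it is a partial isomorphism of $\bN$. Thus both structures are homogeneous with automorphism group $\fG$. They are finitely bounded by \ref{F2}, applied to $\bM[I\sqcup F\sqcup F']$.

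Call a map from a block to a block an \emph{arrow} if it preserves all the relations $R_O$. We list the arrows.
\begin{itemize}
\item The arrows $N\to N$ are the elements of $\fE$.
\item A map $N\to F'$ is an arrow if and only if it agrees on any $r$ points with some $\hat y$. By locality, these arrows are exactly the maps $\hat y$ with $y\in Y$.
\item The only arrow $F'\to F'$ is the identity.
\item There is no arrow $F'\to N$. It would have to send $c_0'$ to $c_0$, and also into $M$, as one sees from the orbit of $(x,\dots,x)$ for $x\in M$.
\end{itemize}
No arrow is constant.

The $n$-th power of the carrier is the disjoint union of the \emph{boxes} $C_1\times\dots\times C_n$, where each $C_i$ is a block. Every tuple of a relation of $\bA(Y)^n$ lies in one box. A polymorphism maps each box into one block. By Lemma~\ref{or}, it has the form $x\mapsto h(x_i)$ on this box. Since every $R_O$ contains tuples from each of the two blocks, such a map preserves all the $R_O$ if and only if $h$ is an arrow. The relation $F'$ is then preserved automatically. Hence:
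\begin{quote}
The $n$-ary polymorphisms of $\bA(Y)$ correspond bijectively to the choices, for each box $C_1\times\dots\times C_n$, of an index $i$ and an arrow $h$ with domain $C_i$. The polymorphisms of $\bA^+(Y)$ are those for which the arrow of the box $N^n$ lies in $\fE$.
\end{quote}
In particular $\End(\bA^+(Y))=\fE$, which proves (1).

For (2), replace every arrow $\hat y$ by $\widehat{\eta(y)}$ and keep all other arrows and all indices. This preserves domains, codomains and identities of arrows. Since $\eta$ is equivariant, it also preserves their composition. Consider $f(g_1,\dots,g_n)$ on a given box. Suppose that $g_l$ has the data $(i_l,h_l)$ there, where $h_l$ has the codomain $C_l$, and that $f$ has the data $(k,h)$ on $C_1\times\dots\times C_n$. Then the composite has the data $(i_k,h\circ h_k)$. So the replacement is a clone isomorphism, and it restricts as claimed. Every $\hat y$ occurs on the box $N\times F'$ in a polymorphism of $\bA^+(Y)$, so the restriction determines $\eta$.

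On each box, the index and the codomain of the arrow can be read off from finitely many values. Thus the isomorphism is Borel if $\eta$ is. For the same reason we have homeomorphisms
\begin{align*}
\End(\bA(Y))&\cong\fE\sqcup Y,\\
\Pol^{(2)}(\bA^+(Y))&\cong(\fE\sqcup\fE)\times(\fE\sqcup Y\sqcup\{\id\})^2\times(\{\id\}\sqcup\{\id\}).
\end{align*}
Let $\fG$ act on operations by conjugation, $f\mapsto g^{-1}f(gx_1,\dots,gx_n)$. On the right-hand sides this is conjugation on $\fE$ and the given action on $Y$. The number $d:=\nu(\fE)$ is positive, and it is finite by \ref{F1}. By Lemma~\ref{nu},
\[
\nu(\End(\bA(Y)))=d+\nu(Y),\qquad \nu(\Pol^{(2)}(\bA^+(Y)))=4d\,(d+\nu(Y)+1)^2.
\]
A topological isomorphism maps units onto units and respects conjugation. Hence it preserves these numbers, and (3) follows.
\end{proof}

\subsection{The second strategy}
Let $\Gamma$ be a finite group and let $K\le\Gamma^I$ be a local group. For $e\in\fE$ and $\kappa\in K$, let $[e,\kappa]$ be the transformation of $M\sqcup(I\times\Gamma)$ that acts as $e$ on $M$ and sends $(i,\gamma)$ to $(ei,\kappa(i)\gamma)$. Then
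\begin{equation}\label{semidirect}
[e,\kappa]\circ[e',\kappa']=[ee',(\kappa\circ e')\kappa'],
\end{equation}
and $(e,\kappa)\mapsto[e,\kappa]$ is a homeomorphism from $\fE\times K$ onto its image.

\begin{proposition}\label{second}
There is a finite-signature reduct $\bC(K)$ of $\bM[I\times\Gamma]$ whose endomorphisms are the maps $[e,\kappa]$ and whose automorphisms are those with $e\in\fG$. It is a model-complete core. Every equivariant isomorphism $K\to K'$ of local groups induces an isomorphism $\Pol(\bC(K))\to\Pol(\bC(K'))$.
\end{proposition}
\begin{proof}
Let $H$ be the group of all $[g,\kappa]$ with $g\in\fG$. Choose a width $r\ge2$ of $K$ that exceeds the length of every tuple in $I$ and bounds the arities of $\bM[\emptyset]$. The relations of $\bC(K)$ are the $H$-orbits of $r$-tuples and the relation $\mathrm{Or}$ on the whole carrier. Since $H$ contains $\fG$, there are finitely many of them, and they are definable in $\bM[I\times\Gamma]$.

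Every $[e,\kappa]$ is a limit of elements of $H$, so it is an endomorphism. Conversely, an endomorphism $f$ agrees on any $r$ points with an element of $H$. Hence its restriction to $M$ is some $e\in\fE$. Considering $(i,1)$ together with the entries of $i$ gives $f(i,1)=(ei,\kappa(i))$ for some $\kappa(i)\in\Gamma$. Considering $(i,1)$ together with $(i,\gamma)$ gives $f(i,\g am ma)=(ei,\kappa(i)\gamma)$. Finally, $\kappa\in K$ by locality. So $f=[e,\kappa]$. It is invertible exactly if $e\in\fG$, and $H$ is dense in the endomorphism monoid.

By \eqref{semidirect}, an equivariant isomorphism $\eta$ gives the monoid isomorphism $[e,\kappa]\mapsto[e,\eta(\kappa)]$. By Lemma~\ref{or}, the polymorphisms are the maps $x\mapsto f(x_i)$ with $f$ an endomorphism, and endomorphisms are injective. So the isomorphism extends to the clones.
\end{proof}

\section{Opposite trees}
We now construct the structure over which both strategies can be carried out.

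\subsection{The amalgamation class}
Let $P$ be a linear order. A \emph{level} is an element of $P^2$. We order the levels in two ways:
\begin{align*}
(a,b)<_U(a',b')&\iff a<a',\text{ or }a=a'\text{ and }b<b',\\
(a,b)<_V(a',b')&\iff a<a',\text{ or }a=a'\text{ and }b>b'.
\end{align*}

\begin{definition}
Let $\cK$ be the class of finite structures with sorts $P,U,V$ and the following data.
\begin{enumerate}
\item $P$ is linearly ordered.
\item Every $x\in U\cup V$ has a value $x(\ell)\in\{0,1\}$ at every level $\ell$. This is recorded by relations on $U\times P^2$ and $V\times P^2$.
\item There are maps $\Delta\colon U^2\to P^2$ and $\Delta\colon V^2\to P^2$, each recorded by two function symbols. Distinct $u,u'\in U$ have different values at $\Delta(u,u')$ and equal values at all $<_U$-smaller levels. The same holds for $V$ and $<_V$.
\end{enumerate}
No condition is imposed on $\Delta(x,x)$.
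\end{definition}
The signature is layered and the axioms are universal. A finite non-empty linear order $P$ together with any two sets of functions $P^2\to\{0,1\}$ gives a member of $\cK$, once the values $\Delta(x,x)$ are chosen.

\begin{lemma}\label{ap}
The class $\cK$ has the amalgamation property, and the two sides of an amalgam can be kept disjoint outside the base.
\end{lemma}
\begin{proof}
Let $\bB,\bC\in\cK$ intersect in a common substructure $\bA$. Extend the two orders to a linear order on $P:=P_B\cup P_C\cup\{p\}$, where $p$ is a new greatest element. We define values on $U_B\cup U_C$. The sort $V$ is treated in the same way, using $<_V$.

Keep all given values. Let $u\in U_B$ and $\ell\in P_C^2\setminus P_B^2$. If some $w\in U_A$ agrees with $u$ at all levels of $P_B^2$ that are $<_U\ell$, put $u(\ell):=w(\ell)$. Otherwise put $u(\ell):=0$. This is well defined. Indeed, for two distinct such elements $w,w'$, the level $\Delta(w,w')\in P_A^2$ is neither below $\ell$ nor equal to $\ell$, so $w(\ell)=w'(\ell)$ in $\bC$. For $u\in U_A$ we recover the value from $\bC$. Proceed symmetrically for $u\in U_C$ and $\ell\in P_B^2\setminus P_C^2$. At the remaining levels let all values be $0$, except that $u(p,p):=1$ for $u\in U_C\setminus U_A$.

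Let $u,u'\in U_B$ be distinct, and let $\ell<_U\Delta(u,u')$. They agree at all levels of $P_B^2$ up to $\ell$, so the construction gives them the same value at $\ell$. Thus $\Delta(u,u')$ is still their first difference. The same holds in $U_C$, since $(p,p)$ lies above all old levels. Finally, $u\in U_B\setminus U_A$ and $u'\in U_C\setminus U_A$ differ at $(p,p)$, and we let $\Delta(u,u')=\Delta(u',u)$ be their first difference.
\end{proof}

From now on $\bM$ is the Fra\"iss\'e limit of the layered class $\cK$, and $P,U,V$ are its sorts. By Lemma~\ref{ap} and homogeneity, for every finite $A\subseteq M$ there is $g\in\fG$ with $gA\cap A=\emptyset$.

\subsection{Wires and switches}
Let $W:=P\times U\times V$ be the set of \emph{wires}, and let $W_*:=W\sqcup\{*\}$.

\begin{definition}
A \emph{switch} at the level $\ell=(a,b)$ is a tuple $s=(u_0,u_1,v_0,v_1)\in U^2\times V^2$ with
\[
\Delta(u_0,u_1)=\Delta(v_0,v_1)=\ell,\qquad u_i(\ell)=v_i(\ell)=i\quad(i=0,1).
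\]
Its \emph{corners} are the four wires $(a,u_i,v_j)$. Its \emph{foot} is $s^\flat:=(b,u_0,v_0)$ if $b<a$, and $s^\flat:=*$ otherwise. For a function $f$ from $W$ or $W_*$ to an abelian group we put
\[
\partial f(s):=\sum_{i,j\in\{0,1\}}(-1)^{i+j}f(a,u_i,v_j).
\]
\end{definition}
The set $S$ of switches is a tuple set. Embeddings respect corners and feet. In particular, $\partial(f\circ e)=(\partial f)\circ e$ for $e\in\fE$.

\begin{lemma}\label{feet}
Every element of $W_*$ is the foot of a switch.
\end{lemma}
\begin{proof}
For $*$, embed a member of $\cK$ with one level and $|U|=|V|=2$. For a wire $(b,u,v)$, take a finite substructure containing $b,u,v$. Add a new greatest element $a$ to its order, and let all values at the new levels be $0$. Add elements $u'$ and $v'$ that differ from $u$ and $v$, respectively, only at $(a,b)$. This extension embeds into $\bM$ over the substructure, and $(u,u',v,v')$ gives the required switch.
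\end{proof}

For a finite non-empty set $B\subseteq S$, let $\av_B k$ denote the average of $k\colon S\to\RR$ over $B$.

\begin{lemma}\label{average}
For every $n\ge1$ there is a finite non-empty set $S_n\subseteq S$ such that
\[
|\av_{eS_n}\partial f|\le\frac4n\sup|f|
\]
for all bounded $f\colon W\to\RR$ and all $e\in\fE$.
\end{lemma}
\begin{proof}
It suffices to treat $e=\id$, since $f$ may be replaced by $f\circ e$. Take the order $1<\dots<n$. For $\sigma\in\FF^n$ let $u_\sigma$ and $v_\sigma$ have the value $\sigma_i$ at the level $(n,i)$, and $0$ at all other levels. Embed this member of $\cK$ into $\bM$. Let $b_1,\dots,b_n$ be the standard basis of $\FF^n$, and put $d_i:=b_1+\dots+b_i$ for $0\le i\le n$. Let $S_n$ consist of the $n2^{n-1}$ switches
\[
s_{i,\sigma}:=(u_\sigma,\ u_{\sigma+b_i},\ v_{\sigma+d_{i-1}},\ v_{\sigma+d_i})\qquad(1\le i\le n,\ \sigma_i=0).
\]
With $m_i:=\sum_{\sigma\in\FF^n}f(n,u_\sigma,v_{\sigma+d_i})$ we have $\sum_{\sigma:\,\sigma_i=0}\partial f(s_{i,\sigma})=m_{i-1}-m_i$. So the sum over $S_n$ is $m_0-m_n$, whose absolute value is at most $2^{n+1}\sup|f|$.
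\end{proof}

The opposite orders are used in the next lemma.

\begin{lemma}\label{integrate}\leavevmode
\begin{enumerate}
\item There is a function $z\colon W\to\ZZ$ with $\partial z(s)=1$ for all $s\in S$.
\item There are functions $z_n\colon W_*\to\ZZ$ $(n\ge0)$ such that $z_0$ is the indicator function of $\{*\}$, and
\[
z_{n+1}(*)=0,\qquad\partial z_{n+1}(s)=z_n(s^\flat)\quad(s\in S).
\]
For each $w$, we have $z_n(w)=0$ for all sufficiently large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an enumeration of $U$. For $u\in U$ and a level $\ell$, let $u^\ell$ be the first element in the enumeration that agrees with $u$ at all levels $<_U\ell$. Put
\[
\tilde u(\ell):=u(\ell)-u^\ell(\ell)\in\ZZ.
\]
If $\tilde u(\ell)\ne0$, then $u^\ell$ precedes $u$ and $\ell=\Delta(u,u^\ell)$. So $\tilde u$ has finite support. Define $\tilde v$ for $v\in V$ in the same way, using $<_V$.

Let $(u_0,u_1,v_0,v_1)$ be a switch at $(a,b)$. For $\ell\le_U(a,b)$ we have $u_0^\ell=u_1^\ell$. Hence $\tilde u_1-\tilde u_0$ is $0$ at all levels $<_U(a,b)$ and is $1$ at $(a,b)$. The same holds for $\tilde v_1-\tilde v_0$ and $<_V$. For $c\in P$ we obtain
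\begin{equation}\label{kronecker}
\sum_{i,j}(-1)^{i+j}\tilde u_i(a,c)\tilde v_j(a,c)
=(\tilde u_1-\tilde u_0)(a,c)\cdot(\tilde v_1-\tilde v_0)(a,c)
=\begin{cases}1&\text{if }c=b,\\0&\text{if }c\ne b,\end{cases}
\end{equation}
because the first factor vanishes for $c<b$ and the second for $c>b$. This proves (1), with $z(a,u,v):=\sum_{c\in P}\tilde u(a,c)\tilde v(a,c)$.

For (2), put $z_{n+1}(*):=0$ and
\[
z_{n+1}(a,u,v):=\sum_{c<a}\tilde u(a,c)\tilde v(a,c)\,z_n(c,u,v)+\sum_{c\ge a}\tilde u(a,c)\tilde v(a,c)\,z_n(*).
\]
By induction, $z_n(c,u,v)$ depends only on $c$ and on the values of $\tilde u,\tilde v$ at levels with first coordinate at most $c$. For the switch above and $c<a$, it follows that $z_n(c,u_i,v_j)$ does not depend on $i,j$. Now \eqref{kronecker} gives $\partial z_{n+1}(s)=z_n(s^\flat)$. Finally, if $z_n(a,u,v)\ne0$, then the support of $\tilde u$ contains $n$ levels with distinct first coordinates. This bounds $n$.
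\end{proof}

\section{Local sets over opposite trees}
\subsection{Two double covers}
The aim of this subsection is the following.

\begin{proposition}\label{covers}
There are local sets $Y_0,Y_1\subseteq F^I$, with $|F|\ge2$, and a Borel equivariant bijection $Y_0\to Y_1$, such that $\nu(Y_1)<\nu(Y_0)$. Moreover, $Y_0$ has $2^{2^{\aleph_0}}$ equivariant permutations.
\end{proposition}

\begin{construction}
Let $F:=\{-4,\dots,4\}$. For $\varphi\colon W\times S\to F$ and $s,t\in S$ put
\[
D\varphi(s,t):=\partial\big(\varphi(\cdot,s)\big)(t)-\partial\big(\varphi(\cdot,t)\big)(s).
\]
Let $X$ be the set of all $\varphi$ such that $D\varphi(s,t)+D\varphi(t,t')=D\varphi(s,t')$ for all $s,t,t'$. For $j\in\{0,1\}$, let $Y_j$ be the set of all pairs $(\varphi,\varepsilon)$ with $\varphi\in X$ and $\varepsilon\colon S\to\{0,1\}$ such that
\[
\varepsilon(s)-\varepsilon(t)\equiv j\cdot D\varphi(s,t)\pmod 2\qquad(s,t\in S).
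\]
These conditions are preserved by $\fE$, and each involves at most $24$ values. Hence $X$ is local, and $Y_0,Y_1$ are local subsets of $F^I$ for $I:=(W\times S)\sqcup S$. We calculate with $\varepsilon$ modulo $2$.
\end{construction}

A \emph{potential} of $\varphi$ is a function $k\colon S\to\ZZ$ with $k(s)-k(t)=D\varphi(s,t)$ for all $s,t$. A potential exists if and only if $\varphi\in X$, in which case $D\varphi(\cdot,s_0)$ is one for any $s_0\in S$. It is unique up to an integer constant.

\begin{lemma}\label{mean}
For every potential $k$ of an element of $X$, the limit $\mean(k):=\lim_n\av_{S_n}k$ exists. Moreover, $\mean(k\circ e)=\mean(k)$ for all $e\in\fE$.
\end{lemma}
\begin{proof}
Average the identity $k(s)-k(t)=D\varphi(s,t)$ over $s\in eS_n$ and $t\in S_m$. Applying Lemma~\ref{average} to the two terms of $D\varphi$ gives
\[
|\av_{eS_n}k-\av_{S_m}k|\le\frac{16}{n}+\frac{16}{m}.
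\]
Both claims follow.
\end{proof}

Next we produce potentials with a prescribed mean. Let $z$ be as in Lemma~\ref{integrate}(1). A \emph{rounding} of $\theta\in\RR$ is a pair of functions $p\colon W\to\ZZ$ and $q\colon W^2\to\ZZ$, with $q$ symmetric, such that
\[
|p(w)-\theta z(w)|<1,\qquad|q(w,w')-\theta z(w)z(w')|<1\qquad(w,w'\in W).
\]
Taking integer parts shows that every $\theta$ has a rounding. Given one, put
\[
\varphi(w,t):=\partial\big(q(w,\cdot)\big)(t)-p(w).
\]
Since $\partial z=1$, the first term differs from $\theta z(w)$ by less than $4$. So $\varphi$ takes values in $F$. Since $q$ is symmetric, its contributions to $D\varphi$ cancel, and $D\varphi(s,t)=\partial p(s)-\partial p(t)$. Thus $\partial p$ is a potential of $\varphi$, and
\[
y(p,q):=(\varphi,\ \partial p\bmod2)\in Y_1.
\]
As $\partial p-\theta=\partial(p-\theta z)$, Lemma~\ref{average} gives $\mean(\partial p)=\theta$.

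\begin{lemma}\label{connected}
The fixed points $(0,0)$ and $(0,1)$ of $Y_1$ satisfy $(0,0)\sim(0,1)$.
\end{lemma}
\begin{proof}
Let $C\subseteq Y_1$ be clopen and $\fG$-invariant. By compactness, membership in $C$ depends on finitely many coordinates. Let $\bA$ be a finite substructure of $\bM$ containing all entries of these coordinates. Whether $y(p,q)\in C$ is then determined by the values of $p$ and $q$ on the wires of $\bA$. Choose $g\in\fG$ with $gA\cap A=\emptyset$. By invariance, it is also determined by their values on the wires of $g\bA$.

Given two roundings of the same $\theta$, there is a third that agrees with the first on the wires of $\bA$ and with the second on the wires of $g\bA$. Hence the truth of $y(p,q)\in C$ depends only on $\theta$.

The inequalities defining a rounding are strict, and $\bA$ has finitely many wires. So for all $\theta'$ sufficiently close to $\theta$, some rounding of $\theta'$ agrees on these wires with a given rounding of $\theta$. Thus the truth value is a locally constant function on $\RR$, and therefore constant. The rounding $p=0$, $q=0$ of $0$ gives the point $(0,0)$. The rounding $p=z$, $q(w,w')=z(w)z(w')$ of $1$ gives the point $(0,1)$.
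\end{proof}

\begin{proof}[Proof of Proposition~\ref{covers}]
For $\varphi\in X$, let $k_\varphi$ be its unique potential with mean in $[0,1)$. This is a Borel function of $\varphi$. By Lemma~\ref{mean}, $k_{\varphi\circ e}=k_\varphi\circ e$. In $Y_0$ the function $\varepsilon$ is constant, so
\[
(\varphi,\varepsilon)\mapsto(\varphi,\varepsilon+k_\varphi)
\]
is a Borel equivariant bijection from $Y_0$ to $Y_1$.

The space $Y_0$ is the sum of two copies of $X$. Hence $\nu(Y_0)=2\nu(X)$. Let $\pi\colon Y_1\to X$ be the projection. For $y=(\varphi,\varepsilon)\in Y_1$ put $\bar y:=(\varphi,\varepsilon+1)$, so that the fibres of $\pi$ are the sets $\{y,\bar y\}$. If $C\subseteq Y_1$ is invariant and clopen, then so is $\pi(C)$: it is compact, and so is its complement $\pi(Y_1\setminus(C\cup\{\bar y\mid y\in C\}))$.

Let $y,y'\in Y_1$ be fixed points with $\pi(y)\sim\pi(y')$. Then $y'\sim y$ or $y'\sim\bar y$. Otherwise some invariant clopen set $C$ would contain $y'$ but neither $y$ nor $\bar y$, and $\pi(C)$ would separate $\pi(y')$ from $\pi(y)$. So at most two classes of $Y_1$ lie over each class of $X$. By Lemma~\ref{connected}, only one lies over the class of $0$. Hence $\nu(Y_1)\le2\nu(X)-1$.

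Finally, every function $f\colon[0,1)\to\{0,1\}$ gives the equivariant permutation $(\varphi,\varepsilon)\mapsto(\varphi,\varepsilon+f(\mean(k_\varphi)))$ of $Y_0$. Every mean occurs, so these permutations are distinct.
\end{proof}

\subsection{Two central extensions}\label{secext}
The second strategy rests on the following statement.

\begin{proposition}\label{extensions}
There are two finite groups $\Gamma_0,\Gamma_1$ on the same set, a tuple set $I$, and local groups $K_j\le\Gamma_j^I$, such that there is an equivariant isomorphism $K_1\to K_0$, but $\Aut(\bC(K_0))$ and $\Aut(\bC(K_1))$ are not topologically isomorphic.
\end{proposition}

We first need a local vector space with infinitely many invariant functionals. In this subsection all linear algebra is over $\FF$. Let $Q:=W_*\times W_*$, and let $Z$ be the space of all $h\colon Q\to\FF$ such that
\begin{equation}\label{hankel}
\partial\big(h(\cdot,t^\flat)\big)(s)=\partial\big(h(s^\flat,\cdot)\big)(t)\qquad(s,t\in S).
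\end{equation}
It is local of width $8$.

\begin{lemma}\label{delta}
There is an equivariant linear map $\delta\colon Z\to Z$ such that, for all $s,t\in S$ and $w\in W_*$,
\begin{equation}\label{deltadef}
\delta h(s^\flat,w)=\partial\big(h(\cdot,w)\big)(s),\qquad \delta h(w,t^\flat)=\partial\big(h(w,\cdot)\big)(t).
\end{equation}
\end{lemma}
\begin{proof}
The left side of \eqref{hankel} depends on $t$ only through $t^\flat$, and the right side depends on $s$ only through $s^\flat$. So the common value is a function of $(s^\flat,t^\flat)$. By Lemma~\ref{feet}, this defines $\delta h$ on all of $Q$, and \eqref{deltadef} holds. For $\delta h$ in place of $h$, both sides of \eqref{hankel} equal the sum of $h(w,w')$ over all corners $w$ of $s$ and $w'$ of $t$. Thus $\delta h\in Z$. Linearity and equivariance follow from \eqref{deltadef}.
\end{proof}

Put $\lambda_n(h):=(\delta^nh)(*,*)$. Then $\lambda_n(h\circ e)=\lambda_n(h)$ for all $e\in\fE$. By \eqref{deltadef}, each $\lambda_n$ is a finite sum of evaluations at points of $Q$.

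\begin{lemma}\label{hn}
There are $h_n\in Z$ $(n\ge0)$, converging pointwise to $0$, such that
\[
\delta h_0=0,\qquad\delta h_{n+1}=h_n,\qquad\lambda_0(h_0)=1,\qquad\lambda_0(h_{n+1})=0.
\]
\end{lemma}
\begin{proof}
With the functions of Lemma~\ref{integrate}(2), put $h_n(w,w'):=\sum_{i+j=n}z_i(w)z_j(w')\bmod2$, and let $h_{-1}:=0$. We have $\partial z_0=0$, since $*$ is not a corner. Hence for $h=h_n$ both sides of \eqref{hankel} equal $h_{n-1}(s^\flat,t^\flat)$. The remaining claims follow from the corresponding properties of the $z_i$.
\end{proof}

\begin{construction}
Let $T$ be the space of all $\tau\colon Q\times Q\to\FF$ whose rows $\tau(x,\cdot)$ and columns $\tau(\cdot,y)$ all lie in $Z$. It contains $\alpha\otimes\beta\colon(x,y)\mapsto\alpha(x)\beta(y)$ for all $\alpha,\beta\in Z$. Put $L:=T\times Z\times\FF$. For $j\in\{0,1\}$ define a bilinear map $\omega_j\colon Z\times Z\to L$ by
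\[
\omega_j(\alpha,\beta):=\big(\alpha\otimes\beta+\delta\alpha\otimes\delta\beta,\ \ \lambda_0(\alpha)\,\delta\beta,\ \ j\,\lambda_0(\alpha)\lambda_0(\beta)\big).
\]
Let $K_j$ be the set $Z\times Z\times L$ with the multiplication
\[
(\alpha,\beta,l)(\alpha',\beta',l'):=(\alpha+\alpha',\ \beta+\beta',\ l+l'+\omega_j(\alpha,\beta')).
\]
By bilinearity, this is a group. We write $l=(\tau,\sigma,\varepsilon)$, and we put $\zeta:=(0,0,(0,0,1))$. This is a central involution of $K_j$.
\end{construction}

\begin{lemma}\label{klocal}
The groups $K_j$ can be identified with local groups in such a way that $\fE$ acts by composition on $\alpha,\beta,\tau,\sigma$ and fixes $\varepsilon$, and the topology is that of pointwise convergence of these five components.
\end{lemma}
\begin{proof}
Let $\Gamma_j$ be the set $\FF^3\times\FF^3\times\FF^3$ with the multiplication
\[
(a,b,c)(a',b',c'):=\big(a+a',\ b+b',\ c+c'+(a_1b_1'+a_2b_2',\ a_3b_2',\ j\,a_3b_3')\big),
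\]
and let $I:=Q\times Q$. Send an element of $K_j$ to the function
\[
(x,y)\mapsto\big((\alpha(x),\delta\alpha(x),\lambda_0(\alpha)),\ (\beta(y),\delta\beta(y),\lambda_0(\beta)),\ (\tau(x,y),\sigma(y),\varepsilon)\big).
\]
This is an injective homomorphism $K_j\to\Gamma_j^I$ that respects the actions of $\fE$. It is continuous on a compact space, so it is a homeomorphism onto its image. The image is defined by three kinds of conditions:
\begin{itemize}
\item each component is independent of the variables that do not occur in it above,
\item $\alpha$, $\beta$, $\sigma$ and the rows and columns of $\tau$ satisfy \eqref{hankel},
\item the components $\delta\alpha,\delta\beta$ are given by \eqref{deltadef}, and $\lambda_0(\alpha),\lambda_0(\beta)$ by evaluation at $(*,*)$.
\end{itemize}
Each condition involves at most $8$ points of $I$.
\end{proof}

\begin{lemma}\label{split}
There is an equivariant isomorphism $K_1\to K_0$.
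\end{lemma}
\begin{proof}
For $\tau\in T$, the function $x\mapsto\lambda_n(\tau(x,\cdot))$ is a finite sum of columns of $\tau$, so it lies in $Z$. Let $\lambda_{in}(\tau)$ be its image under $\lambda_i$. Then $\lambda_{in}(\tau\circ e)=\lambda_{in}(\tau)$ and $\lambda_{in}(\alpha\otimes\beta)=\lambda_i(\alpha)\lambda_n(\beta)$. Define linear maps on $L$ and on infinite matrices $m=(m_{in})_{i,n\ge0}$, with the same codomain, by
\begin{align*}
\Lambda(\tau,\sigma,\varepsilon)&:=\big((\lambda_{in}(\tau))_{i,n},\ (\lambda_n(\sigma))_n,\ \varepsilon\big),\\
\Theta(m)&:=\big((m_{in}+m_{i+1,n+1})_{i,n},\ (m_{0,n+1})_n,\ m_{00}\big).
\end{align*}
The map $\Lambda$ is $\fE$-invariant. Moreover, $\Lambda(\omega_1(\alpha,\beta))=\Theta(m)$ for the matrix $m_{in}=\lambda_i(\alpha)\lambda_n(\beta)$, which has rank at most $1$.

Suppose that $\Theta(m)=(0,0,1)$. Then $m$ is constant along diagonals and its first row is $(1,0,0,\dots)$. So $m$ is triangular with $1$ on the main diagonal, and it has infinite rank. The matrices of finite rank form a subspace. By the axiom of choice, some linear functional vanishes on their images under $\Theta$ and takes the value $1$ at $(0,0,1)$. Composing it with $\Lambda$ gives an $\fE$-invariant linear functional $\chi$ on $L$ with
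\[
\chi(\omega_1(\alpha,\beta))=0,\qquad\chi(\tau,\sigma,\varepsilon)=\chi(\tau,\sigma,0)+\varepsilon.
\]
Consider the equivariant map $K_1\to K_0$ that replaces $\varepsilon$ by $\chi(\tau,\sigma,\varepsilon)$ and keeps the other components. It is a homomorphism by the first identity and a bijection by the second.
\end{proof}

\begin{lemma}\label{nosplit}
Every continuous homomorphism $K_1\to\ZZ/2\ZZ$ vanishes at $\zeta$.
\end{lemma}
\begin{proof}
In $K_1$ we have $(h_n,h_n,0)^2=(0,0,\omega_1(h_n,h_n))$. By Lemma~\ref{hn}, the following sum telescopes:
\[
\sum_{n=0}^N\omega_1(h_n,h_n)=(h_N\otimes h_N,\ 0,\ 1).
\]
Since $h_N\to0$, the element $\zeta$ is a limit of products of squares.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extensions}]
By Lemmas~\ref{klocal} and \ref{split}, it remains to distinguish the topological groups $H_j:=\Aut(\bC(K_j))$. For a topological group $G$, let $\Phi(G)$ be the intersection of the kernels of all continuous homomorphisms $G\to\ZZ/2\ZZ$. Let $\mu(G)$ be the order of the image of the centre of $G$ in $G/\Phi(G)$.

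Identify $\zeta$ with $[\id,\zeta]\in H_j$, and let $H$ be the subgroup of $H_0$ given by $\varepsilon=0$. Then $H_0=H\times\langle\zeta\rangle$ as a topological group. Hence $\mu(H_0)=2\mu(H)$, and this number is finite by \ref{F1}.

Setting $\varepsilon$ to $0$ is a continuous surjective homomorphism $p\colon H_1\to H$ with kernel $\langle\zeta\rangle$. As a map of spaces it is the projection $H\times\FF\to H$. By Lemma~\ref{nosplit}, every continuous homomorphism $H_1\to\ZZ/2\ZZ$ therefore factors through a continuous homomorphism on $H$. So $p$ induces an isomorphism $H_1/\Phi(H_1)\to H/\Phi(H)$. Since $p$ maps the centre into the centre,
\[
\mu(H_1)\le\mu(H)<\mu(H_0).\qedhere
\]
\end{proof}

\section{Clones, monoids and groups without reconstruction}

\begin{theorem}\label{thmA}\leavevmode
\begin{enumerate}
\item There are finitely bounded homogeneous structures $\bA_0,\bA_1$ whose endomorphism monoids are isomorphic but not topologically isomorphic. The same holds for their polymorphism clones.
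\item There are finitely bounded homogeneous model-complete cores $\bB_0,\bB_1$ on the same set, with $\End(\bB_0)=\End(\bB_1)$, whose polymorphism clones are isomorphic but not topologically isomorphic. In particular, $\bB_0$ and $\bB_1$ are not primitive positive bi-interpretable.
\item The clone $\Pol(\bB_0)$ has $2^{2^{\aleph_0}}$ discontinuous automorphisms that fix every unary operation.
\end{enumerate}
The isomorphisms in (1) and (2) can be chosen to be Borel.
\end{theorem}
\begin{proof}
Take $Y_0,Y_1$ from Proposition~\ref{covers}, and put $\bA_j:=\bA(Y_j)$ and $\bB_j:=\bA^+(Y_j)$. Proposition~\ref{first}(2) gives Borel isomorphisms of the clones, and hence of the monoids. Since $\nu(Y_0)\ne\nu(Y_1)$, Proposition~\ref{first}(3) excludes topological isomorphisms. The statement on bi-interpretability follows from \cite{BP15}.

The equivariant permutations of $Y_0$ induce $2^{2^{\aleph_0}}$ distinct automorphisms of $\Pol(\bB_0)$ that fix the unary operations. A separable metrizable space has at most $2^{\aleph_0}$ continuous self-maps, which proves (3).
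\end{proof}

\begin{remark}
The gate coverings of \cite{BPP17,PP15} serve to lift continuity from unary operations to the whole clone. Part (3) shows that such lifting needs an additional hypothesis even for finitely bounded homogeneous model-complete cores.
\end{remark}

\begin{theorem}\label{thmB}
There are a finitely bounded homogeneous structure and two finite-signature reducts $\bC_0,\bC_1$ of it, both model-complete cores, such that
\[
\Aut(\bC_0)\cong\Aut(\bC_1),\qquad\End(\bC_0)\cong\End(\bC_1),\qquad\Pol(\bC_0)\cong\Pol(\bC_1),
\]
but in none of the three cases is there a topological isomorphism. The structures $\bC_0$ and $\bC_1$ are not first-order bi-interpretable.
\end{theorem}
\begin{proof}
Take $K_0,K_1$ from Proposition~\ref{extensions}, and put $\bC_j:=\bC(K_j)$. By Proposition~\ref{second}, both are model-complete cores and finite-signature reducts of $\bM[I\times\FF^9]$, and their polymorphism clones are isomorphic. The isomorphism restricts to the monoids and to the groups. A topological isomorphism of any of the three kinds would restrict to one of the automorphism groups, contrary to Proposition~\ref{extensions}. The last claim follows from \cite{AZ86}.
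\end{proof}

\begin{remark}
In contrast to Theorem~\ref{thmA}, none of the isomorphisms in Theorem~\ref{thmB} can be Borel, since a Borel isomorphism of Polish groups is a homeomorphism.
\end{remark}

\end{document}
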